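# Self-normalized McDiarmid and Talagrand inequalities for geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wintenberger proved a self-normalized exponential inequality for functions of a Markov chain whose increments are controlled by a Lyapunov function $V$. We prove such an inequality for arbitrary weights with $p>2$ moments, unrelated to $V$. The conditional term $PV^2$ disappears, and the constant is linear rather than quadratic in the inverse minorization constant. We also prove Talagrand's convex concentration inequality for all geometrically ergodic chains, with a logarithmic loss. The condition $p>2$, the linear dependence and the logarithmic loss are all optimal.

## 1. Previous results

Let $X=(X_1,\dots,X_n)$ be a Markov chain on a measurable space $E$, with kernel $P$ and $X_1\sim\xi$. All functions are measurable, and we write $f$ for $f(X)$. Consider $f:E^n\to\mathbb R$ such that, for some weights $w_k:E\to[0,\infty)$,
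$$|f(x)-f(y)|\le\sum_k\big(w_k(x_k)+w_k(y_k)\big)1_{x_k\ne y_k}.\tag{1}$$
It is equivalent to require (1) only for changes of one coordinate.

Wintenberger [1, Theorem 2.1] assumes $PV\le\beta V+b$, and $P(x,\cdot)\ge c(R)\nu$ on every large sublevel set $\{V\le R\}$. For the weights $w_k=L_kV$ he proves
$$\mathbb E\exp\Big(f-\mathbb Ef-\frac12\sum_kc_k^2\big(PV^2(X_{k-1})+V^2(X_k)\big)\Big)\le1.\tag{2}$$
Here $c_k\ge L_k$, and his upper bound on $c_k$ is of order $\max_jL_j/c(R)$. As he points out, the normalization involves $V^2$ even when $f$ has much smaller increments, and a bounded $V$ forces uniform ergodicity.

To my knowledge, (2) has remained the best self-normalized inequality for unbounded, non-additive functions of these chains. The best related results are the following.

* **Bounded weights.** Dedecker and Gouëzel [2] prove McDiarmid's inequality for every geometrically ergodic chain. Havet, Lerasle, Moulines and Vernet [3] give an explicit constant, which is at least quadratic in the inverse convergence rate. Chazottes, Gallo and Takahashi [4] obtain such bounds through finitary codings.
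* **Path-dependent weights.** Marton [5] and Samson [6] extend Talagrand's convex concentration inequality [7] to contracting and uniformly ergodic chains. For uniformly ergodic chains, Paulin [8] obtains a McDiarmid constant linear in the mixing time.
* **Additive functionals.** There are Bernstein and Rosenthal inequalities for unbounded sums [9, 10], and empirical bounds for bounded sums with observed regeneration times [11, 12].

## 2. New results

**Assumption (H).** There are $V:E\to[1,\infty)$, $\beta\in[0,1)$, $K<\infty$, $c>0$ and a probability $\nu$ such that
$$PV\le\beta V+(1-\beta)K,\qquad \nu V\le K,\qquad \xi V\le K,$$
$$P(x,\cdot)\ge c\nu\quad\text{for }x\in C:=\{V\le2K\}.$$

The hypotheses of [1] imply (H) whenever $\xi V<\infty$: take $K$ large and $c=c(2K)$. Throughout, we put
$$\delta=\tfrac14\min(c,1-\beta),\qquad \gamma=1-2/p,\qquad W_k=w_k(X_k).$$

**Theorem 1.** Assume (H) and (1). Then
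$$\mathbb E\exp(f-\mathbb Ef-\Gamma)\le1,\qquad\Gamma=\frac1\alpha\sum_k\big(2W_k^2+160\sigma_k^2\big),\tag{3}$$
in each of the following cases, provided the $\sigma_k$ are finite.

* **(a)** The weights are arbitrary, $p\in(2,\infty]$, $\sigma_k=\|W_k\|_p$ and $\alpha=\gamma\delta$.
* **(b)** $w_k\le L_kV$, $\sigma_k^2=\frac65L_k^2\big(K^2+\max_j\mathbb EV^2(X_j)\big)$ and $\alpha=\delta/3$.
* **(c)** The weights are arbitrary, $\xi=\pi$ is invariant, and $P$ has norm less than $1$ on the centered functions of $L^2(\pi)$. Here $\sigma_k=\|W_k\|_2$, and $\alpha>0$ depends only on the chain.

Moreover, if $\xi=\pi$ is invariant, the chain started from any other law $\zeta$ satisfies, with the same $\Gamma$,
$$\mathbb E_\zeta\exp(f-\mathbb E_\pi f-\Gamma)\le(4+\zeta V)/c.\tag{4}$$

Part (b) is the setting of (2). It replaces $PV^2$ by a number, and the order $c^{-2}$ by $c^{-1}$. Since $V\ge1$, it implies (2) up to a constant whenever $\sup_j\mathbb EV^2(X_j)<\infty$.

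Part (a) removes $V$ from the normalization. For the Metropolis chains of [1], the sum $\sum X_k$ is now normalized by $\sum X_k^2$ instead of $\sum e^{2s|X_k|}$. Constant weights give back the Dedecker–Gouëzel inequality. Inequality (4) removes the need for a separate bound on the burn-in bias.

The next two theorems allow the weights to depend on the whole path.

**Theorem 2.** Assume (H). Jointly with $X$, one can construct a partition $\Pi$ of $\{1,\dots,n\}$ into intervals, with cuts occurring independently with probability $\delta$, such that the following holds. Let $f$ be integrable and suppose that, for some $a_k,b_k:E^n\to[0,\infty)$,
$$f(y)-f(x)\le\sum_k\big(a_k(y)+b_k(x)\big)1_{x_k\ne y_k}.\tag{5}$$
Write $a(I)=\sum_{k\in I}a_k(X)$, and similarly $b(I)$. Then
$$\mathbb E\exp\Big(f-\mathbb Ef-18\sum_{I\in\Pi}a(I)^2-18\,\mathbb E\sum_{I\in\Pi}b(I)^2\Big)\le1.$$
If $a=0$, then for every $p\in(2,\infty]$,
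$$\log\mathbb Ee^{f-\mathbb Ef}\le9\,\mathbb E\sum_{I\in\Pi}b(I)^2\le\frac{19}{\gamma\delta}\sum_k\|b_k(X)\|_p^2.\tag{6}$$

Call $f$ a *Talagrand function* if (5) holds with $b=0$ and $\sum_ka_k(y)^2\le1$ for all $y$. Convex 1-Lipschitz functions on $[0,1]^n$ are examples.

**Theorem 3.** Under (H), every Talagrand function satisfies
$$\mathbb P\Big(|f-\mathbb Ef|\ge8\sqrt{\tfrac h\delta\log\big(e+\tfrac{\delta n}h\big)}\Big)\le2e^{-h},\qquad h\ge1.$$

One-step minorization is needed only for the explicit constants.

**Theorem 4.** For a stationary, irreducible, aperiodic chain on a standard Borel space, the following are equivalent.

1. The chain is geometrically ergodic.
2. There is $A$ such that, for all $n$, all $p\in(2,\infty]$ and all $f$ satisfying (1) with $W_k\in L^p$,
$$\mathbb E\exp\Big(f-\mathbb Ef-\frac A\gamma\sum_k\big(W_k^2+\|W_k\|_p^2\big)\Big)\le1.$$
3. There is $A$ such that, for all $n$, all $h\ge1$ and all Talagrand functions,
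$$\mathbb P\big(|f-\mathbb Ef|\ge A\sqrt{h\log(e+n/h)}\big)\le2e^{-h}.$$

**Theorem 5 (sharpness).** There is a stationary chain, satisfying both (H) and the hypotheses of [1], with the following properties.

* **(a)** Let $2\le p<\infty$ and $A,B>0$. Suppose that
$$\mathbb E\exp\Big(f-\mathbb Ef-A\sum_kW_k^2-B\sum_k\|W_k\|_p^2\Big)\le1\tag{7}$$
for all $n$ and all $f$ satisfying (1) with bounded weights. Then $p>2$ and $A\ge1/(4\gamma\log2)$.
* **(b)** For all $8\le h\le n$, some Talagrand function satisfies
$$\mathbb P\Big(|f-\mathbb Ef|\ge\tfrac1{40}\sqrt{h\log(e+n/h)}\Big)>2e^{-h}.$$

The order $1/\delta$ is also optimal. Take $P=(1-c)\mathrm{Id}+c\pi$, with $\pi$ uniform on $\{-1,1\}$, so that $\delta=c/4$. Then $n^{-1}\mathrm{Var}\sum X_k\to(2-c)/c$. Expanding (7) for $f=\lambda\sum X_k$ at $\lambda=0$ gives $A+B\ge1/(8\delta)$.

**Limitations.** The numerical constants are not optimized, and those of (2) can be smaller when $c$ is not small. Also, (2) still applies to a chain started at a point when $\mathbb EV^2(X_j)=\infty$, whereas Theorem 1(b) does not.

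**Method and credit.** We first make the regeneration times an exact Bernoulli process. Thinning renewals to regularize their law is an idea from finitary coding [13, 14]. Repeatedly subtracting a fixed multiple of a reference measure appears in coupling arguments such as [15]. We then adapt Marton's sequential coupling [5] to the random blocks, revealing each block only when it ends. The use of Marton's inequality on random windows appears in [4]. A logarithm like that of Theorem 3 occurs for independent subgaussian variables in [16].

## 3. Bernoulli regeneration

Put $\theta=1-\delta$, and define the nonnegative kernel $R=P-\delta1_C\otimes\nu$. The intervals of a partition are called *blocks*. Let $Z_t$ be the indicator that a block ends at $t$, so $Z_n=1$. Write $j\sim k$ if $j$ and $k$ lie in the same block.

**Lemma 6.** Under (H), $X$ can be constructed jointly with a partition $\Pi$ such that:

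1. $Z_1,\dots,Z_{n-1}$ are independent Bernoulli$(\delta)$ variables.
2. Given $\Pi$, the pieces $X_I$, $I\in\Pi$, are independent, with laws $\mu_I$ depending only on $I$.
3. For $j\le k$ and $u,v\ge0$,
$$\mathbb E[u(X_j)v(X_k);j\sim k]\le\mathbb E[u(X_j)R^{k-j}v(X_j)].$$

*Proof.* Let $\lambda_{1,1}=\xi$, and $\lambda_{i,i}=\nu$ for $i>1$. For $t\ge i$, define recursively
$$q_{i,t}=\frac\delta{\lambda_{i,t}(C)},\qquad R_{i,t}=P-q_{i,t}1_C\otimes\nu,\qquad\lambda_{i,t+1}=\frac{\lambda_{i,t}R_{i,t}}\theta=\frac{\lambda_{i,t}P-\delta\nu}\theta.$$

We show by induction that $\lambda_{i,t}$ is a probability with $\lambda_{i,t}V\le\frac43K$. If this holds at $t$, Markov's inequality gives $\lambda_{i,t}(C)\ge\frac13$. Hence $\delta\le q_{i,t}\le3\delta\le c$, so $0\le R_{i,t}\le R$ and $\lambda_{i,t+1}$ is a probability. Moreover,
$$\theta\lambda_{i,t+1}V\le\tfrac43\beta K+(1-\beta)K=\tfrac43K\big(1-\tfrac{1-\beta}4\big)\le\tfrac43K\theta.$$

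Now construct the process. Suppose that $X_t=x$, $t<n$, and the current block began at $i$. With probability $q_{i,t}1_C(x)$, set $Z_t=1$ and draw $X_{t+1}$ from $\nu$. Otherwise set $Z_t=0$ and draw $X_{t+1}$ from $R_{i,t}(x,\cdot)$, normalized. The two parts add up to $P(x,\cdot)$, so $X$ has the correct law. Property 3 follows from $R_{i,t}\le R$.

The joint law of $(\Pi,X)$ is $\prod_{I\in\Pi}m_I(dx_I)$, where
$$m_{[i,j]}(dx_i,\dots,dx_j)=\lambda_{i,i}(dx_i)\prod_{t=i}^{j-1}R_{i,t}(x_t,dx_{t+1})\cdot q_{i,j}1_C(x_j),$$
with the last factor omitted if $j=n$. This measure has mass $\theta^{j-i}\delta$ if $j<n$, and $\theta^{j-i}$ if $j=n$. Properties 1 and 2 follow. ∎

**Lemma 7.** With $r=1-\delta/3$, for all $d\ge0$,
$$R^d1\le r^d\Big(1+\frac V{6K}\Big),\qquad R^dV\le\tfrac65r^d(V+K).$$

*Proof.* Let $b=(1-\beta)K$ and $t=3b/(2\delta)\ge6K$. Outside $C$ we have $\frac32b\le\frac34(1-\beta)V$. Hence
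$$R(V+t)\le\beta V+b+t-\delta t1_C=\beta V+rt+\tfrac32b1_{C^c}\le r(V+t).$$
Iterating gives the first bound.

Next, $R^{d+1}V\le\beta R^dV+bR^d1$ and $r-\beta\ge\frac{11}{12}(1-\beta)$. Summing the geometric series,
$$R^dV\le r^d\big(V+\tfrac{12}{11}(K+V/6)\big)\le\tfrac65r^d(V+K).\qquad∎$$

**Lemma 8.** If each $A_I$ is a bounded function of $X_I$, then
$$\log\mathbb E\exp\sum_{I\in\Pi}A_I\le\frac12\mathbb E\sum_{I\in\Pi}(e^{2A_I}-1).$$

*Proof.* Given the preceding blocks, the law of the next block $(I,X_I)$ depends only on its starting point $i$. Let $M_i$ be the mean of $e^{2A_I}$ under this law. Revealing the blocks successively gives $\mathbb E\prod_I(e^{2A_I}/M_{\min I})=1$. By Cauchy–Schwarz and the independence of the cuts,
$$\big(\mathbb Ee^{\sum A_I}\big)^2\le\mathbb E\prod_IM_{\min I}=M_1\prod_{i=2}^n\big(1+\delta(M_i-1)\big).$$
The logarithm of the right side is at most $M_1-1+\delta\sum_{i\ge2}(M_i-1)=\mathbb E\sum_I(e^{2A_I}-1)$. ∎

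## 4. A transport inequality for the blocks

Let $\mathbb P$ be the law of $\omega=(\Pi,X)$. The key point of the next result is that its constant does not depend on $\delta$.

**Proposition 9.** Let $Q$ have finite relative entropy $H=H(Q|\mathbb P)$. There is a coupling of $\omega\sim\mathbb P$ and $\omega'=(\Pi',X')\sim Q$ in which some blocks are declared *matched*, with two properties.

First, a matched block $I$ belongs to both partitions and satisfies $X_I=X'_I$. Second,
$$\mathbb E\sum_{I\in\Pi}\rho_I^2\le36H,\qquad\mathbb E\sum_{I\in\Pi'}(\rho'_I)^2\le36H,$$
where $\rho_I$ and $\rho'_I$ are the conditional probabilities that $I$ is unmatched, given $\omega$ and $\omega'$ respectively.

*Proof.* **Encoding.** Put $\eta_t=X_I$ if a block $I$ ends at $t$. Otherwise put $\eta_t=\partial$, an extra symbol. The sequence $\eta$ encodes $\omega$.

Let $s_t=\delta$ for $t<n$, and $s_n=1$. By Lemma 6, if the current block began at $i$, the law of $\eta_t$ given $\eta_{<t}$ is
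$$\kappa_{i,t}=(1-s_t)\,\mathrm{Dirac}_\partial+s_t\mu_{[i,t]}.$$
Under $Q$, the corresponding conditional law has a density $\varphi_t$ with respect to this one, which depends on the past.

**Coupling.** Let $\mathcal F_{t-1}$ be generated by everything drawn before step $t$. Let $i_t,i'_t$ be the starting points of the two current blocks. Put $\kappa=\kappa_{i'_t,t}$, and evaluate $\varphi_t$ at the past $\eta'_{<t}$.

Couple $\tilde\eta_t\sim\kappa$ and $\eta'_t\sim\varphi_t\kappa$ maximally, as follows.

* With probability $\int(\varphi_t\wedge1)\,d\kappa$, set $D_t=0$ and draw $\tilde\eta_t=\eta'_t$ from $(\varphi_t\wedge1)\kappa$, normalized.
* Otherwise set $D_t=1$. Draw $\tilde\eta_t$ and $\eta'_t$ independently from $(1-\varphi_t)_+\kappa$ and $(\varphi_t-1)_+\kappa$, normalized.

If $i_t=i'_t$ or $\tilde\eta_t=\partial$, set $\eta_t=\tilde\eta_t$. Otherwise draw $\eta_t$ afresh from $\mu_{[i_t,t]}$.

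Given $\mathcal F_{t-1}$, each of $\eta_t$ and $\eta'_t$ has its prescribed conditional law, which depends only on its own past. So the marginals are correct. For the same reason, every bounded $\mathcal F_t$-measurable $U$ satisfies
$$\mathbb E[U|\omega]=\mathbb E[U|\eta_{\le t}],\qquad\mathbb E[U|\omega']=\mathbb E[U|\eta'_{\le t}].\tag{8}$$

Let $J_t=1_{i_t\ne i'_t}$. Declare a block ending at $t$ matched if $J_t=D_t=0$. The first property is then immediate.

**One-step estimates.** Let $\Phi(x)=x\log x-x+1$ and $H_t=\int\Phi(\varphi_t)\,d\kappa$. The chain rule for entropy gives $\sum_t\mathbb EH_t=H$. Taylor's formula gives
$$(x-1)^2\le2\max(x,1)\Phi(x).\tag{9}$$

Put $\varepsilon_t=\mathbb E[D_t|\omega]$ and $\varepsilon'_t=\mathbb E[D_t|\omega']$. By construction,
$$\mathbb E[D_t|\mathcal F_{t-1},\tilde\eta_t,\eta_t]=(1-\varphi_t(\tilde\eta_t))_+,\qquad\mathbb E[D_t|\mathcal F_{t-1},\eta'_t]=(1-1/\varphi_t(\eta'_t))_+.$$
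Thus (8), Jensen's inequality and (9) give
$$\mathbb E\varepsilon_t^2\le2\mathbb EH_t,\qquad\mathbb E(\varepsilon'_t)^2\le2\mathbb EH_t.\tag{10}$$

Let $s'_t=\mathbb E[Z'_t|\mathcal F_{t-1}]$. Jensen's inequality on the complement of $\partial$ gives $H_t\ge s_t\Phi(s'_t/s_t)$. By (9),
$$(s'_t-s_t)^2\le2\max(s_t,s'_t)H_t.\tag{11}$$
In the maximal coupling,
$$\Delta_t:=\mathbb E[(1-Z_t)D_t|\mathcal F_{t-1}]=(s'_t-s_t)_+.$$
By (11), $\Delta_t^2\le2(s_t+\Delta_t)H_t$, and hence $\Delta_t\le\sqrt{2s_tH_t}+2H_t$. Consequently,
$$2F\Delta_t\le\tfrac12s_tF^2+8H_t\qquad\text{for all }F\in[0,1].\tag{12}$$

**Summation.** Put $F_t=\mathbb E[J_t|\omega]$. By (8), it is $\mathcal F_{t-1}$-measurable, and $F_1=0$.

If $D_t=0$ then $Z_t=Z'_t$. Therefore $J_{t+1}\le(1-Z_t)J_t+D_t$. Conditioning on $\omega$ and squaring,
$$F_{t+1}^2-F_t^2+Z_tF_t^2\le2(1-Z_t)F_t\varepsilon_t+\varepsilon_t^2.$$
Sum over $t<n$. Since $Z_n=1$, the left side sums to $\sum_{t\le n}Z_tF_t^2$. Call its expectation $S$.

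We have $\mathbb E[(1-Z_t)F_t\varepsilon_t]=\mathbb E[F_t\Delta_t]$ and $\mathbb E[s_tF_t^2]=\mathbb E[Z_tF_t^2]$. So (10) and (12) give $S\le S/2+10H$, that is, $S\le20H$.

A block ending at $t$ has $\rho_I\le F_t+\varepsilon_t$. By Minkowski's inequality,
$$\mathbb E\sum_{I\in\Pi}\rho_I^2\le\big(\sqrt{20H}+\sqrt{2H}\big)^2\le36H.$$

For $\omega'$, we have $J_{t+1}\le(1-Z'_t)J_t+D_t$ and $\mathbb E[(1-Z'_t)D_t|\mathcal F_{t-1}]=(s_t-s'_t)_+$. Estimates (8), (10) and (11) are symmetric. The same argument therefore applies with $Z'_t$, $s'_t$, $\varepsilon'_t$ and $\mathbb E[J_t|\omega']$. ∎

## 5. Proofs of Theorems 1–3

For $0<s\le\frac14$, we will use
$$\sum_{j,k}\sigma_j\sigma_ke^{-s|j-k|}\le\coth(s/2)\sum_k\sigma_k^2\le\frac{2.02}s\sum_k\sigma_k^2.\tag{13}$$
Since $\mathbb P(j\sim k)=\theta^{|j-k|}$, Hölder's inequality gives, for any random variables $U,U'\ge0$,
$$\mathbb E[UU';j\sim k]\le\|U\|_p\|U'\|_p\,e^{-\gamma\delta|j-k|}.\tag{14}$$

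### Proof of Theorem 2

Put $\mathcal A=\sum_Ia(I)^2$ and $\mathcal B=\mathbb E\sum_Ib(I)^2$. We may assume $\mathcal B<\infty$.

In Proposition 9, an index with $X_k\ne X'_k$ lies in an unmatched block of each partition. So (5) and Cauchy–Schwarz give
$$\mathbb E_Qf-\mathbb Ef\le6\sqrt H\big(\sqrt{\mathbb E_Q\mathcal A}+\sqrt{\mathcal B}\big)\le H+18\,\mathbb E_Q\mathcal A+18\mathcal B.$$

Let $G=f-\mathbb Ef-18\mathcal A-18\mathcal B$ and $\Omega_M=\{|f|+\mathcal A\le M\}$. Choose $dQ\propto e^G1_{\Omega_M}d\mathbb P$. Then
$$\log\mathbb E[e^G;\Omega_M]=\mathbb E_QG-H\le0.$$
Letting $M\to\infty$ proves the first claim.

If $a=0$, use $6\sqrt{H\mathcal B}\le H+9\mathcal B$ instead. The last inequality in (6) follows from (13) and (14). ∎

### Proof of Theorem 1

**Step 1: correlations within a block.** We claim that in each case
$$T_{jk}:=\mathbb E[W_jW_k;j\sim k]\le\sigma_j\sigma_ke^{-\alpha|j-k|},\qquad 0<\alpha\le\delta.\tag{15}$$

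In case (a), this is (14). In case (b), it follows from Lemma 6(3), Lemma 7 and $\mathbb EV(X_j)\le K$.

In case (c), by Lemma 6(3), it suffices to show that $\|R\|<1$ on $L^2(\pi)$. We can then take $\alpha=\min(\delta,-\log\|R\|)$. Suppose $\|R\|=1$. There are unit vectors $v_m\ge0$ with $\|Rv_m\|_2\to1$. Since $0\le R\le P$, also $\|Pv_m\|_2\to1$. The spectral gap forces $v_m\to1$ in $L^2(\pi)$, so $\|R1\|_2=1$. This is impossible, because $R1=1-\delta1_C$ and $\pi(C)\ge\frac12$.

**Step 2: splitting $f$.** Let $g(x)=f(x)-\sum_kw_k(x_k)$ and $U_k=\min(W_k,\alpha/8)$. Since $W_k-2W_k^2/\alpha\le U_k\le W_k$,
$$f-\mathbb Ef-\frac2\alpha\sum_kW_k^2\le(g-\mathbb Eg)+\sum_k(U_k-\mathbb EU_k).\tag{16}$$
By (1), $g(y)-g(x)\le\sum_k2w_k(x_k)1_{x_k\ne y_k}$. Thus (6) gives
$$\log\mathbb Ee^{2(g-\mathbb Eg)}\le144\sum_{j,k}T_{jk}.\tag{17}$$

**Step 3: the truncated sum.** If $0\le v_k\le\tau$ and $v=\sum_{k\in I}v_k$, then
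$$e^v-1-v\le\frac12\sum_{j,k\in I}v_jv_ke^{\tau(|j-k|+1)}.\tag{18}$$
To see this, expand $v^m$ for $m\ge2$. In each term, select two positions that carry a smallest and a largest index. The remaining indices lie between these two, so
$$v^m\le\binom m2\sum_{j,k\in I}v_jv_k\big(\tau(|j-k|+1)\big)^{m-2}.$$
Dividing by $m!$ and summing proves (18).

Apply Lemma 8 with $A_I=2\sum_{k\in I}U_k$, and then (18) with $v_k=4U_k$ and $\tau=\alpha/2$. This gives
$$\log\mathbb Ee^{2\sum(U_k-\mathbb EU_k)}\le4\sum_{j,k}e^{\alpha(|j-k|+1)/2}T_{jk}.\tag{19}$$
Combine (16), (17) and (19) by Cauchy–Schwarz. By (15) and (13),
$$\log\mathbb E\exp\Big(f-\mathbb Ef-\frac2\alpha\sum_kW_k^2\Big)\le\frac{72\cdot2.02+2e^{1/8}\cdot4.04}\alpha\sum_k\sigma_k^2\le\frac{160}\alpha\sum_k\sigma_k^2.$$
This is (3).

**Step 4: arbitrary initial law.** We may assume $\zeta V<\infty$. Generate the chain from $\zeta$ using the splitting $P=R+\delta1_C\otimes\nu$. Let $N\ge1$ be the first time at which the second part is used to draw $X_{N+1}$.

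By Lemma 7, $\mathbb P_\zeta(N>d)=\zeta R^d1\le e^{-\delta d/3}(1+\zeta V/6)$. With $s=\delta/7\le1/28$, summation by parts gives
$$\mathbb E_\zeta e^{sN}\le1+\frac{e^s-1}{1-e^{-4s/3}}\Big(1+\frac{\zeta V}6\Big)\le2+\frac{\zeta V}6.$$

Choose $z_k$ with $w_k(z_k)\le\pi w_k\le\sigma_k$. Let $f_d$ be $f$ with each coordinate $k\le d$ frozen at $z_k$. Let $\Gamma_d$ be the part of $\Gamma$ with $k>d$. By (1),
$$f-\mathbb E_\pi f\le f_d-\mathbb E_\pi f_d+\sum_{k\le d\wedge n}(W_k+3\sigma_k).$$
Also,
$$W_k+3\sigma_k-\frac{2W_k^2+160\sigma_k^2}\alpha\le\frac\alpha8+\frac{9\alpha}{640}\le s.$$
Hence $f-\mathbb E_\pi f-\Gamma\le f_d-\mathbb E_\pi f_d-\Gamma_d+sd$.

Given $N=d$, the chain restarts from $\nu$ at time $d+1$. Since $\pi=\pi P\ge c\pi(C)\nu$, we have $\nu\le2\pi/c$. Applying the stationary inequality (3) to $f_d$ shows that the left side of (4) is at most $(2/c)\,\mathbb E_\zeta e^{sN}\le(4+\zeta V)/c$. ∎

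### Proof of Theorem 3

The function $f$ is bounded, since its oscillation is at most $\sqrt n$. Put
$$\Lambda=\log(e+\delta n/h),\qquad L=\lceil\Lambda/\delta\rceil\le\frac{5\Lambda}{4\delta},\qquad Y=\sum_{I\in\Pi}(|I|-L)_+.$$

The expected number of blocks is at most $1+\delta n$. Given its starting point, the length of a block is dominated by a geometric variable $G\ge1$ of parameter $\delta$. This variable satisfies
$$\mathbb Ee^{\delta(G-L)_+/2}-1=\theta^L\frac{e^{\delta/2}-1}{1-\theta e^{\delta/2}}\le2e^{-\Lambda}.$$
Lemma 8 therefore gives $\log\mathbb Ee^{\delta Y/4}\le(1+\delta n)e^{-\Lambda}\le h$.

Let $H(Q|\mathbb P)\le h$. By the entropy inequality, $\mathbb EY$ and $\mathbb E_QY$ are both at most $8h/\delta$. Proposition 9 yields
$$\mathbb E\sum_{I\in\Pi}|I|\rho_I^2\le36Lh+\mathbb EY\le53\Lambda h/\delta,$$
and the same bound holds for $\Pi'$ and $\rho'$.

Since $\sum_ka_k^2\le1$, Cauchy–Schwarz gives
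$$\mathbb Ef-\mathbb E_Qf\le\mathbb E\sum_{I\in\Pi}\rho_I\,a(I)\le\Big(\mathbb E\sum_{I\in\Pi}|I|\rho_I^2\Big)^{1/2}.$$
The opposite difference is bounded in the same way using $\rho'$. Thus $|\mathbb E_Qf-\mathbb Ef|\le\sqrt{53\Lambda h/\delta}$.

Suppose one of the two events $\{\pm(f-\mathbb Ef)\ge8\sqrt{\Lambda h/\delta}\}$ had probability at least $e^{-h}$. Taking $Q$ to be $\mathbb P$ conditioned on that event would contradict this bound. ∎

## 6. Proof of Theorem 4

**(1) implies (2) and (3).** We use standard facts about geometrically ergodic chains [17, Theorems 5.2.2, 15.0.1 and 16.0.1]. After restriction to an absorbing set of full measure:

* There are a finite $V\ge1$ with $\pi V<\infty$, and constants $M<\infty$ and $r<1$, such that $|P^kv-\pi v|\le Mr^kV$ whenever $|v|\le V$.
* There are $m_0$, $c_0>0$, a probability $\nu$ and a set $C_0$ with $\pi(C_0)>0$, such that $P^{m_0}\ge c_01_{C_0}\otimes\nu$.

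In particular $\nu V<\infty$. Put $K=\max(\nu V,2\pi V)$. For large $m$, we have $P^mV\le V/2+K/2$, and $P^{m-m_0}(x,C_0)\ge\pi(C_0)/2$ on $\{V\le2K\}$. So $P^m$ satisfies (H).

Cut time into segments of length $m$. Let $S_i$ consist of the skeleton value $X_{(i-1)m+1}$ and an independent uniform variable. The chain $S$ also satisfies (H). By sampling conditional bridges with the uniform variables, we can realize the $i$-th segment of $X$ as a measurable function of $(S_i,S_{i+1})$.

A function satisfying (5) thus becomes a function of at most $2n$ coordinates of $S$. It satisfies (5) with weights $\hat a_i,\hat b_i$ obtained by summing $a_k,b_k$ over segments $i-1$ and $i$. These satisfy
$$\sum_i\hat a_i^2\le4m\sum_ka_k^2,\qquad\sum_i\|\hat b_i\|_p^2\le4m\sum_k\|b_k\|_p^2.$$
Statement 3 now follows from Theorem 3.

For statement 2, write $f=g+\sum_kW_k$ as before. Inequality (6) for $S$ gives
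$$\log\mathbb Ee^{2(g-\mathbb Eg)}\le\frac{19\cdot64m}{\gamma\delta}\sum_k\|W_k\|_p^2.$$
Along each residue class modulo $m$, $X$ is a stationary chain with kernel $P^m$. Apply Theorem 1(a) to $2m$ times the sum of the $W_k$ over each class. Hölder's inequality then gives
$$\mathbb E\exp\Big(2\sum_k(W_k-\mathbb EW_k)-\frac{4m}{\gamma\delta}\sum_k\big(2W_k^2+160\|W_k\|_p^2\big)\Big)\le1.$$
Cauchy–Schwarz combines these two bounds into statement 2.

**The converses.** Dedecker and Gouëzel [2, Remark 4] show that geometric ergodicity follows if, for an $m$-small set $C_0$ with $\pi(C_0)>0$,
$$\mathbb P\Big(\sum_{k\le n}1_{C_0}(X_{mk})\le n\pi(C_0)/2\Big)$$
decays exponentially in $n$. Statement 2 with constant weights gives this decay by Chernoff's bound. Statement 3 also gives it: apply it to $n^{-1/2}\sum_{k\le n}1_{C_0}(X_{mk})$, with $h=\epsilon n$ and $\epsilon$ small. ∎

## 7. Proof of Theorem 5

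Let $E=\{(\ell,j):\ell\ge1,\ 0\le j<\ell\}$ and $\nu(\ell,\ell-1)=2^{-\ell}$. From $(\ell,j)$, the chain restarts from $\nu$ with probability $2^{-j}$. Otherwise it moves to $(\ell,j-1)$.

For $V(\ell,j)=(3/2)^j$, we have $\nu V=2$ and $PV\le\frac23V+2$. Every sublevel set of $V$ admits a minorization by $\nu$. So the hypotheses of [1] hold, and (H) holds with $K=6$ and $c=2^{-6}$.

The mean time between restarts lies in $[1,2]$, and $\prod_{j\ge1}(1-2^{-j})\ge\frac14$. Hence the invariant law satisfies
$$2^{-\ell}/8\le\pi(\ell,j)\le2^{-\ell}.$$
Let $E_\ell=\{(\ell,j):0\le j<\ell\}$ and $N=\sum_{k\le n}1_{E_\ell}(X_k)$.

**(a)** Take $n=\ell$, $t=1/(2A)$, $f=tN$ and $w_k=t1_{E_\ell}$. Then $f-A\sum_kW_k^2=N/(4A)$, and $\mathbb P(N=\ell)\ge\pi(\ell,0)$. So (7) gives
$$1+\frac{2^{-\ell}}8\big(e^{\ell/(4A)}-1\big)\le\exp\big(t\ell^22^{-\ell}+Bt^2\ell(\ell2^{-\ell})^{2/p}\big)=1+O(\ell^22^{-2\ell/p}).$$
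Letting $\ell\to\infty$ yields $1/(4A)\le(1-2/p)\log2$.

**(b)** Choose $\ell$ such that $\mu:=n2^{-\ell}\in(h/8,h/4]$. Then $\mu\ge1$ and $\ell\ge\log(e+n/h)$.

The function $f=\sqrt N$ is a Talagrand function. Indeed, take $a_k(y)=1_{E_\ell}(y_k)/\sqrt{N(y)}$, with $a_k(y)=0$ if $N(y)=0$.

From outside $E_\ell$, each step enters $E_\ell$ with probability at most $2^{-\ell}$. Thus
$$\mathbb P(f=0)\ge(1-\ell2^{-\ell})(1-2^{-\ell})^n\ge\tfrac12e^{-2\mu}>2e^{-h}.$$

It remains to bound $\mathbb Ef$ from below. The event $X_k\in E_\ell$ requires a visit to $(\ell,\ell-1)$ at one of the times $k-\ell+1,\dots,k$. So, for $|j-k|\ge\ell$,
$$\mathbb P(X_j\in E_\ell,\ X_k\in E_\ell)\le\pi(E_\ell)\,\ell2^{-\ell}.$$
It follows that $\mathbb EN^2\le(2\ell+\mu\ell)\,\mathbb EN\le3\mu\ell\,\mathbb EN$. Also $\mathbb EN\ge\mu\ell/8$. By Hölder's inequality,
$$\mathbb Ef\ge\frac{(\mathbb EN)^{3/2}}{(\mathbb EN^2)^{1/2}}\ge\sqrt{\frac{\mu\ell}{192}}\ge\frac1{40}\sqrt{h\log(e+n/h)}.\qquad∎$$
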